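# Level Correlations in Granular Metals: Domain-Wall Saddle Points of the σ-Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the two-level correlation function of an arbitrary finite network of tunnel-coupled grains, in the GOE, GUE and GSE, at arbitrary conductances. Besides the uniform saddle points responsible for the Andreev–Altshuler oscillations, the σ-model has saddle points which break supersymmetry on a subset of the grains only. These produce oscillations with the level spacing of that subset. We show that the Borel-transformed expansions around all the saddle points add up to the exact form factor at all times. We find the leading amplitude of each cluster of grains exactly in the conductances; in the GUE it is a squared sum over spanning trees. At large conductance we obtain a spectral determinant for every connected cluster. The known formulas are the case in which the cluster is the whole sample.

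## I. INTRODUCTION

Efetov's supersymmetric σ-model [1] explains why the levels of a good conductor follow Wigner–Dyson statistics. It also describes the deviations at finite dimensionless conductance $g$. Altshuler and Shklovskii [2] found the smooth part of the two-level correlation function $R(\omega)$, and Kravtsov and Mirlin [3] its leading correction at low frequency. Andreev and Altshuler [4] traced the oscillating part to additional saddle points, and expressed its amplitude through the spectral determinant of the diffusion operator.

Kamenev and Mézard [5] derived the same formulas from fermionic replicas (see also Ref. [6]). From the spatially uniform saddle points they concluded that symmetry alone fixes the list of harmonics: $\cos2\pi\omega$ in the GOE and GUE, and also $\cos4\pi\omega$ in the GSE. Here $\omega$ is measured in mean level spacings. Their calculation requires $g\gg1$ and $\omega\gg1$, and they left the removal of the second condition as an open problem.

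Much of the later progress concerns the zero-dimensional limit. The replica limit was made exact in the unitary class [7]. The amplitudes were extended to any Dyson index, and the leading asymptotics was recently proved [8]. It is also known that Borel summation of the smooth and oscillating series restores the random matrix form factor [9]. At finite coupling, exact results exist for two GUE blocks [10] and for several blocks coupled by a single GUE perturbation [11]. These solutions use the unitary symmetry and the mean-field form of the coupling.

In this paper we treat an arbitrary finite network of grains in all three classes, with neither $g$ nor $\omega$ assumed large. There are three results.

1. The form factor is exactly a finite sum of Borel-transformed saddle point expansions, Eq. (16). The same saddle points give the complete large-$\omega$ expansion, Eq. (15).
2. Connected clusters of grains contribute harmonics of their own, so that the list of harmonics depends on the geometry. Their leading amplitudes at any conductance are given by Eq. (14) and evaluated in Sec. III.
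3. At large conductance each cluster has its own spectral determinant, Eq. (25). For the whole sample it reduces to that of Refs. [4,5].

Our strategy is to expand in $1/\omega$ at fixed conductances. Each grain then chooses its saddle point independently, and a bond between unlike grains costs a finite action. Such domain walls are invisible to all orders in $1/g$. Related non-uniform saddle points occur in the theory of Coulomb blockade [12], and the exponential damping of the oscillations of one weakly open grain was noted in Ref. [4]. We use supersymmetry rather than replicas, so no continuation in the number of replicas is needed.

Section II defines the model and analyses its saddle points. Section III gives the amplitudes in the three ensembles, and Sec. IV discusses consequences and limitations. The appendix proves that the sum over saddle points is exact.

## II. THE LATTICE MODEL AND ITS SADDLE POINTS

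### A. Preliminaries

Let $V$ be a set of $N$ ergodic grains with Dyson index $\beta=1,2$ or $4$. Energies are measured in units of the mean level spacing of the whole sample, with Kramers doublets counted once. Grain $x$ has density of states $\nu_x>0$, and $\sum_x\nu_x=1$. Independent Gaussian tunnelling matrix elements give the conductances $g_{xy}=4\pi^2\nu_x\nu_y\langle|H_{xy}|^2\rangle$. Pairs with $g_{xy}>0$ are called bonds.

For a subset $S\subset V$ with complement $\bar S$ we use the following notation.

- $\nu_S=\sum_{x\in S}\nu_x$, and $g_{\partial S}$ is the total conductance between $S$ and $\bar S$.
- $L_S$ is the weighted Laplacian of the bonds inside $S$, and $L=L_V$. The Laplacian of the bonds between $S$ and $\bar S$ is $L_\partial$.
- $T_S$ is the sum, over the spanning trees of $S$, of the product of their conductances. It equals 1 for a single grain and 0 if $S$ is disconnected. By Kirchhoff's theorem it is the determinant of $L_S$ with one row and the corresponding column removed.

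Let $\pi^2C(\omega)$ be the average product of the traces of the retarded and advanced Green functions at energy difference $\omega$, with the real part of their mean subtracted. The correlation function $R$ and the form factor $K$ are given by

$$
R(\omega)=\tfrac12\,[\mathrm{Re}\,C(\omega)-1],\qquad C(\omega)=1+4\int_0^\infty K(\tau)\,e^{-z\tau}d\tau,\qquad z=-2\pi i\omega . \tag{1}
$$

When each grain has many levels, $C$ is given for $\mathrm{Re}\,z>0$ by the lattice σ-model [1,13]:

$$
C(\omega)=\int\prod_x dQ_x\;\rho^+\rho^-\,e^{-A-z\Phi},\qquad A=\sum_{\langle xy\rangle}g_{xy}\,d(Q_x,Q_y),\qquad \Phi=\sum_x\nu_x\,t(Q_x), \tag{2}
$$

$$
d(Q,Q')=\tfrac14\mathrm{Str}(1-QQ'),\qquad t(Q)=d(\Lambda,Q),\qquad \rho^\pm=\sum_x\nu_x\,r(\pm Q_x^{\pm\pm}). \tag{3}
$$

This standard representation is our starting point. For $\beta=2$, with equal grains and couplings on a box, it has been derived rigorously from the Hamiltonian [14].

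In these formulas $Q=U\Lambda U^{-1}$ is Efetov's supermatrix, and $\Lambda=\pm1$ on the retarded ($+$) and advanced ($-$) blocks. Each block has $\kappa$ fermionic (F) and $\kappa$ bosonic (B) components. For $\beta=2$ one has $\kappa=1$, and the symmetry group of a block is $U(1|1)$. Otherwise $\kappa=2$ and the group is $OSp(2|2)$; its symplectic factor acts on F for $\beta=1$ and on B for $\beta=4$. The transformations commuting with $\Lambda$ form the product $G_\Lambda$ of the two block groups.

We set $\mathrm{Str}=\mathrm{tr}_F-\mathrm{tr}_B$ for $\beta=2,4$, and one half of this for $\beta=1$. The source is $r(X)=(\mathrm{tr}_FX+\mathrm{tr}_BX)/2\kappa$.

Setting the Grassmann variables to zero leaves an ordinary manifold, the body. It is a product of unit hyperboloids and spheres [1], with axial coordinates $b\ge1$ and $f\in[-1,1]$ respectively:

| $\beta$ | body | $t$ on the body |
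|---|---|---|
| 2 | $\mathbb H^2\times\mathbb S^2$ | $(b-f)/2$ |
| 1 | $\mathbb H^2\times\mathbb H^2\times\mathbb S^4$ | $(b_1b_2-f)/2$ |
| 4 | $\mathbb H^4\times(\mathbb S^2\times\mathbb S^2)/\mathbb Z_2$ | $b-f_1f_2$ |

We use two known facts about a single grain [1,5]. The first is the normalization $\int dQ\,e^{-zt(Q)}=1$. The second is that, for $\omega\to+\infty$, the $l$-th harmonic of $C$ begins with

$$
\frac{a_l^2\,e^{2\pi il\omega}}{(2\pi\omega)^{h_l}},\qquad h_l=\frac{4l^2}{\beta}. \tag{4}
$$

Here $a_0=1$, and $a_1=4,\,2,\,\sqrt\pi$ for $\beta=1,2,4$. For $\beta=4$ there is also $a_2=1$.

### B. Saddle points

At fixed conductances the large parameter multiplies only $\Phi$. The stationarity condition is therefore $[\Lambda,Q_x]=0$ on each grain separately. Its solutions are

$$
Q^{++}=1-2P^+,\qquad Q^{--}=-(1-2P^-), \tag{5}
$$

where $P^\pm$ are projectors.

A hyperboloid is stationary only at its apex, so the numerical parts of $P^\pm$ lie in the F sector. Their ranks are equal, because $Q$ is conjugate to $\Lambda$. Hence $\mathrm{Str}P^+=\mathrm{Str}P^-=l$, with $l\in\{0,1\}$ for $\beta=1,2$ and $l\in\{0,1,2\}$ for $\beta=4$. Each projector runs over an orbit $\mathcal P_l$ of its block group, and $\mathcal P_0$ is a point.

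The saddle point manifolds of the network are thus

$$
\mathcal M_m=\prod_x\mathcal P_{m_x}\times\mathcal P_{m_x},
$$

labelled by one integer $m_x$ per grain. There are $2^N$ of them for $\beta=1,2$ and $3^N$ for $\beta=4$. A constant $m_x=p$ corresponds to the replica saddle point $p_1=p_2=p$ of Ref. [5]. The label with $m_x=l\geq1$ on a non-empty set $S$, and $m_x=0$ elsewhere, will be called the cluster $(S,l)$.

### C. Saddle point action

Substituting Eq. (5) into Eq. (3), one finds on $\mathcal M_m$

$$
\Phi=\tau_m\equiv\sum_xm_x\nu_x,\qquad A=\tfrac12\sum_\pm\sum_{\langle xy\rangle}g_{xy}\,\mathrm{Str}(P_x^\pm-P_y^\pm)^2 . \tag{6}
$$

For a cluster, $\tau_m=l\nu_S$ and

$$
A=l\,g_{\partial S}+\sum_\pm\sum_{\langle xy\rangle\subset S}g_{xy}\,\sigma(P_x^\pm,P_y^\pm),\qquad \sigma(P,P')=l-\mathrm{Str}PP'. \tag{7}
$$

The first term is the cost of the domain wall.

### D. Quadratic fluctuations

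Take a saddle point at which all $Q_x=\Lambda_x$ are diagonal. Write $Q_x=\Lambda_xe^{W_x}$, with $W_x$ anticommuting with $\Lambda_x$. There are no linear terms, and the second-order part of $d(Q_x,Q_y)$ is

$$
-\tfrac18\,\mathrm{Str}\big[D\,(W_x-W_y)^2\big],\qquad D=\Lambda_x\Lambda_y . \tag{8}
$$

The element $W_x^{ij}$ exists only if $\Lambda_x^{ii}\ne\Lambda_x^{jj}$, and it enters Eq. (8) with the weight $(D_{ii}+D_{jj})/2$. The frequency term is the special case $\Lambda_y=\Lambda$, $W_y=0$.

Consider a cluster with the same projectors on all its grains. Divide the retarded indices into the kernel ($1$) and the range ($1'$) of $P^+$, and the advanced indices likewise into $2$ and $2'$. The projectors onto these four subspaces have supertraces $-l,\,l,\,-l,\,l$. These are the replica numbers $n-p$ and $p$ at $n=0$.

A pair of subspaces with supertraces $n,n'$ carries $4nn'/\beta$ real modes, if anticommuting modes are counted with a minus sign. On a bond crossing the wall, $D=-1$ on the primed indices and $D=1$ on the others. On all other bonds $D=1$. Let $\hat\nu=\mathrm{diag}(\nu_x)$, and let $J=-1$ on $S$ and $J=1$ on $\bar S$. Equation (8) then gives:

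| modes | present on | operator | net number per grain |
|---|---|---|---|
| $(1,2)$ | $V$ | $L+z\hat\nu$ | $h_l$ |
| $(1',2')$ | $V$ | $L-2L_\partial+z\hat\nu J$ | $h_l$ |
| $(1,2')$, $(1',2)$ | $\bar S$ | $L_{\bar S}+z\hat\nu$ | $-h_l$ each |
| $(1,1')$, $(2,2')$ | $S$ | $L_S$ | $-h_l$ each |

The last row is tangent to $\mathcal M_m$. The other rows are normal to it, and at large $z$ they have masses $\pm z\nu_x$. Since $\Phi$ is a sum over grains, this shows that every $\mathcal M_m$ is non-degenerate in the normal directions. Grain $x$ has a net number $2h_{m_x}$ of normal modes.

### E. Integration over the saddle point manifolds

Near $\mathcal M_m$ we write $Q_x=U_x\Lambda_xe^{W_x}U_x^{-1}$, with $U_x\in G_\Lambda$ and $W_x$ purely normal. The Gaussian integral over $W_x$ gives a constant times $(2\pi\nu_x\omega)^{-h_{m_x}}$. By invariance, what remains is the invariant measure $dP_x^+dP_x^-$.

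The constants follow from the single grain. Without sources its integral equals 1 and has no oscillating part, so $(\int dP)^2=0$ for $l\ge1$. With sources it gives Eq. (4), so $\int dP\,r(1-2P)\neq0$. We normalize the latter integral to 1, and the Gaussian constant is then $a_l^2$. By invariance $\int dP\,P$ is a multiple of the unit matrix. Thus

$$
\int_{\mathcal P_l}dP=0,\qquad \int_{\mathcal P_l}dP\;P=-\tfrac12\qquad(l\ge1). \tag{9}
$$

Expanding the rest of the integrand in the normal modes, we obtain the formal series

$$
C_m=e^{-z\tau_m}\prod_x\frac{a_{m_x}^2}{(2\pi\nu_x\omega)^{h_{m_x}}}\int_{\mathcal M_m}e^{-A}\sum_{j\ge0}\frac{q_j}{z^j}\;\equiv\;e^{-z\tau_m}\sum_{j\ge0}\frac{c_{m,j}}{z^{h(m)+j}}, \tag{10}
$$

where $h(m)=\sum_xh_{m_x}$ and $q_0=\rho^+\rho^-$.

Conjugation by $\Lambda$ fixes $\mathcal M_m$ and reverses all normal modes, so $A$ is even in them. Each conductance brought down from $A-A|_{\mathcal M_m}$ therefore costs at least one power of $1/z$. Hence $q_j$ is a polynomial of degree at most $j$ in the conductances.

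In the leading term the two blocks decouple:

$$
C_m\simeq e^{2\pi i\omega\tau_m}\,I_m^2\prod_x\frac{a_{m_x}^2}{(2\pi\nu_x\omega)^{h_{m_x}}}, \tag{11}
$$

$$
I_m=\int\prod_xdP_x\;\sum_y\nu_y\,r(1-2P_y)\;\exp\Big[-\tfrac12\sum_{\langle xx'\rangle}g_{xx'}\mathrm{Str}(P_x-P_{x'})^2\Big]. \tag{12}
$$

For a cluster, choose a grain $o\in S$ and define

$$
Z_{S,l}=(-a_l)^{|S|-1}\int\prod_{x\in S\setminus o}dP_x\;\exp\Big[-\sum_{\langle xy\rangle\subset S}g_{xy}\,\sigma(P_x,P_y)\Big]. \tag{13}
$$

By invariance this does not depend on $P_o$. It does not depend on the choice of $o$ either. Indeed, integrating over all projectors but two leaves an invariant function of two points of a symmetric space. Such a function is symmetric, because the reflection in the midpoint exchanges the points.

By Eq. (9), each $y\in S$ contributes $\nu_y$ times the integral in Eq. (13) to $I_m$, together with the wall factor $e^{-lg_{\partial S}/2}$. Each $y\notin S$ contributes zero. The leading term of the cluster in the correlation function is therefore

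$$
\boxed{\;R_{S,l}(\omega)\simeq\frac{a_l^2}{2}\;\nu_S^2\,Z_{S,l}^2\;e^{-l\,g_{\partial S}}\;\frac{\cos(2\pi l\nu_S\omega)}{\prod_{x\in S}(2\pi\nu_x\omega)^{4l^2/\beta}}\;} \tag{14}
$$

The corrections are of higher order in $1/\omega$, and no expansion in the conductances has been made.

If $S$ is disconnected, a component not containing $o$ gives a factor $\int dP=0$, so the term (14) vanishes. If the bonds inside $S$ form a tree, we can integrate from the leaves inward. Then $Z_{S,l}$ is the product of its values for the individual bonds.

### F. The sum over saddle points

The appendix proves two statements, valid for all conductances. The first is that no harmonic has been missed:

$$
C(\omega)\sim\sum_mC_m(\omega)\qquad(\omega\to+\infty), \tag{15}
$$

to all orders in $1/\omega$. The second is that the same series determine the form factor exactly, for all $\tau>0$:

$$
\boxed{\;K(\tau)=\sum_m\theta(\tau-\tau_m)\,k_m(\tau-\tau_m+i0),\qquad k_m(s)=\frac14\sum_j\frac{c_{m,j}\,s^{h(m)+j-1}}{(h(m)+j-1)!}\;} \tag{16}
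$$

The term $m=0$, $j=0$ is omitted; it is the 1 in Eq. (1).

Each series $k_m$ has a non-zero radius of convergence. For $\beta=2$ it is entire. For $\beta=1$ it continues analytically to $\mathrm{Re}\,s>0$, and the $i0$ can be dropped. For $\beta=4$ it continues to the quadrant $\mathrm{Re}\,s>0$, $\mathrm{Im}\,s>0$, and Eq. (16) uses its boundary value. In all cases $K$ is real analytic away from the times $\tau_m$. Through Eq. (1), Eq. (16) fixes $R(\omega)$ at every frequency.

## III. CORRELATION FUNCTIONS

It remains to evaluate $Z_{S,l}$. For $l=1$ with $\beta=1,2$, the orbit $\mathcal P_l$ has only Grassmann coordinates. In F–B block form,

$$
P=\begin{pmatrix}1\\ \xi\end{pmatrix}(1+\bar\xi\xi)^{-1}\begin{pmatrix}1&\bar\xi\end{pmatrix}, \tag{17}
$$

where $\xi$ is a $\kappa\times\kappa$ Grassmann matrix.

The invariant measure is flat in these coordinates. Even transformations act linearly with unit Jacobian. Odd ones act as $\delta\xi=\eta+\xi\bar\eta\xi$. The divergence of this vector field is $\mathrm{tr}\,\bar\eta\xi$ times the difference between the numbers of B and F components, which is zero.

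### A. Unitary ensemble

Here $\xi$ and $\bar\xi$ are two independent Grassmann variables, and Eq. (9) gives $\int dP\,\bar\xi\xi=1/2$. We have

$$
\mathrm{Str}PP'=(1-\bar\xi\xi)(1+\bar\xi\xi')(1-\bar\xi'\xi')(1+\bar\xi'\xi)=1-(\bar\xi-\bar\xi')(\xi-\xi'),
$$

since the two quartic terms cancel. The action is exactly quadratic, as it is in the continuum $CP^{0|1}$ model [15]. Setting $\xi_o=\bar\xi_o=0$, the integral in Eq. (13) is $(-1/2)^{|S|-1}$ times a minor of $L_S$. Hence $Z_{S,1}=T_S$, and

$$
R_{S,1}(\omega)\simeq2\,\nu_S^2\,T_S^2\,e^{-g_{\partial S}}\,\frac{\cos(2\pi\nu_S\omega)}{\prod_{x\in S}(2\pi\nu_x\omega)^2}. \tag{18}
$$

Every connected cluster contributes, at any positive conductances. By Eq. (16), it adds to the form factor a term beginning with

$$
(-1)^{|S|}\,\frac{\nu_S^2\,T_S^2\,e^{-g_{\partial S}}}{\prod_{x\in S}\nu_x^2}\;\frac{(\tau-\nu_S)^{2|S|-1}}{(2|S|-1)!}\;\theta(\tau-\nu_S). \tag{19}
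$$

For example, two grains joined by a conductance $g$ have three harmonics, with leading terms

$$
e^{-g}\,\frac{\cos2\pi\nu_1\omega+\cos2\pi\nu_2\omega}{2\pi^2\omega^2}+\frac{g^2\cos2\pi\omega}{8\pi^4\nu_1^2\nu_2^2\,\omega^4}.
$$

Only the last comes from a uniform saddle point.

### B. Orthogonal ensemble

Now $\xi$ has four independent entries, and $\bar\xi=\epsilon^{-1}\xi^T$, where $\epsilon$ is the antisymmetric matrix with $\epsilon_{12}=1$. The matrix $\bar\xi\xi$ is the unit matrix times

$$
\zeta=\xi_{11}\xi_{12}+\xi_{21}\xi_{22},\qquad\zeta^3=0 .
$$

Moreover $\bar\xi'\xi$ is the adjugate of $\bar\xi\xi'$. Therefore

$$
\sigma(P,P')=1-\frac{\det(1+\bar\xi\xi')}{(1+\zeta)(1+\zeta')}. \tag{20}
$$

Normalize the flat measure by $\int d^4\xi\,\zeta^2=2$. The FF block of $P$ is $1-\zeta+\zeta^2$, so Eq. (9) gives $dP=-\frac14d^4\xi$. Thus $Z_{S,1}$ is the polynomial

$$
Y_S(g)=\int\prod_{x\in S\setminus o}d^4\xi_x\;\exp\Big[-\sum_{\langle xy\rangle\subset S}g_{xy}\,\sigma(P_x,P_y)\Big]_{\xi_o=0}. \tag{21}
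$$

For one bond $\sigma=\zeta-\zeta^2$, which gives $Y=g(g+2)$.

The extreme terms of $Y_S$ can be found for any connected $S$. A monomial survives only if its bonds connect $S$. The lowest terms are therefore spanning trees, with a factor 2 per bond. The highest terms come from the quadratic part of $\sigma$, which is $\zeta$ evaluated at $\xi-\xi'$; this gives two Kirchhoff determinants. So

$$
Y_S=2^{|S|-1}T_S+\dots+T_S^2 ,
$$

and

$$
R_{S,1}(\omega)\simeq8\,\nu_S^2\,Y_S^2\,e^{-g_{\partial S}}\,\frac{\cos(2\pi\nu_S\omega)}{\prod_{x\in S}(2\pi\nu_x\omega)^4}. \tag{22}
$$

This is non-zero for every tree. For any other connected cluster it is non-zero except possibly on the zero set of the polynomial $Y_S$.

### C. Symplectic ensemble

For $l=2$, the projector $1-P$ has its range in the symplectic B sector. After exchanging the names F and B, it is a projector of the kind just considered. The supertrace, and hence $\sigma$, is multiplied by $-2$, while Eq. (9) reverses the sign of the measure. Consequently

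$$
Z_{S,2}=(-\tfrac14)^{|S|-1}\,Y_S(-2g), \tag{23}
$$

which is an instance of the orthogonal–symplectic duality [16]. For one bond $Z=g(1-g)$.

For $l=1$ we have $P=\mathbf n\mathbf n^T$ and $\sigma=1-(\mathbf n\cdot\mathbf n')^2$. Here $\mathbf n$ is a unit vector with two commuting and two anticommuting components. Its moments follow by the usual method for superspheres [17]. Invariance gives

$$
\int dP\,(\mathbf n\cdot\mathbf e)^{2p}=\mu_p\,(\mathbf e\cdot\mathbf e)^p .
$$

Applying the Laplacian in $\mathbf e$, in a space of superdimension zero, gives $(2p-2)\mu_p=(2p-1)\mu_{p-1}$. By Eq. (9), $\mu_0=0$ and $\mu_1=-1/2$. Hence $\mu_p=-(2p-1)!!/[2^p(p-1)!]$ for $p\geq1$. Equivalently, the integral of a product of $2p$ components of $\mathbf n$ is the sum over their pairings, each with the weight $-1/[2^p(p-1)!]$.

Now expand $\exp[g_e(\mathbf n_x\cdot\mathbf n_y)^2]$ on each bond $e=\langle xy\rangle$ in $S$. The term of order $p_e$ draws $2p_e$ parallel lines along the bond. Integration over $P_x$ pairs the $2p_x$ line ends at $x$, where $p_x=\sum_{e\ni x}p_e$.

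A closed loop gives the superdimension, which is zero. A path with both ends at $o$ gives 1. Let $\mathcal N(p)$ be the number of ways to pair the ends at all $x\ne o$ without forming a closed loop. Then

$$
Z_{S,1}=\Big(\frac{\sqrt\pi}{2}\Big)^{|S|-1}\sum_{\{p_e\}}\mathcal N(p)\prod_e\frac{e^{-g_e}g_e^{p_e}}{p_e!}\prod_{x\ne o}\frac{1}{2^{p_x-1}(p_x-1)!}, \tag{24}
$$

where the sum requires $p_x\ge1$ for $x\neq o$.

All terms are non-negative. For connected $S$ some are positive, since a connected graph with doubled bonds has an Euler circuit. For one bond,

$$
Z=\frac{\sqrt\pi}{2}\,g\,e^{-g}\,{}_1F_1(\tfrac32;2;g),
$$

which behaves as $\sqrt g$ at large $g$.

Equations (23) and (24), inserted in Eq. (14), give the cluster harmonics of the GSE. For labels containing both $m_x=1$ and $m_y=2$, the leading term is given by Eqs. (11) and (12).

### D. Large conductances and spectral determinants

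For a connected cluster we now keep, in each order of $1/\omega$, the term which dominates at large conductances. These terms sum to

$$
\boxed{\;
\begin{gathered}
R_{S,l}=\frac{a_l^2}{2}\,\nu_S^2\,e^{-l\,g_{\partial S}}\;\mathrm{Re}\Big[e^{2\pi il\nu_S\omega}\,\mathcal D_S^{\,2l^2/\beta}\Big],\\[4pt]
\mathcal D_S=\frac{T_S^2\;\det_{\bar S}(L_{\bar S}+z\hat\nu)^2}{\det(L+z\hat\nu)\,\det(L-2L_\partial+z\hat\nu J)} .
\end{gathered}\;} \tag{25}
$$

The root is chosen positive as $\omega\to+\infty$. The precise statement is that

$$
\lim_{\lambda\to\infty}\lambda^{-j-h_l(|S|-1)}\,e^{\lambda l g_{\partial S}}\,c_{m,j}(\lambda g)
$$

equals the coefficient of $z^{-h_l|S|-j}$ in the expansion of $a_l^2\nu_S^2\mathcal D_S^{h_l/2}$ at $z=\infty$.

To show this, use the global symmetry in Eq. (10) to separate the integral over $P_o^\pm$, and apply Laplace's method to the other projectors. Since $S$ is connected, the action (7) has a unique non-degenerate minimum, at $P_x^\pm=P_o^\pm$. By the last row of the table in Sec. II D and Kirchhoff's theorem, these modes give a factor proportional to $\lambda^{h_l(|S|-1)}T_S^{h_l}$. For a constant integrand the same factor is the asymptotic form of $a_l^{-2(|S|-1)}Z_{S,l}^2$. The one-bond results above all satisfy $Z^2\simeq g^{h_l}$, which fixes the constant per grain. Hence $Z_{S,l}^2\simeq T_S^{h_l}$ at large conductances.

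Only the part of $q_j$ of degree $j$ in the conductances survives the limit. It arises by keeping $A$ to second order in the normal modes and dropping all other corrections. The sum of these parts is therefore $\rho^+\rho^-$ times the ratio of the normal Gaussian integrals with and without the bonds.

At the minimum, the first three rows of the table give for this ratio

$$
\left[\frac{\det_{\bar S}(L_{\bar S}+z\hat\nu)^2\,\prod_{x\in S}(2\pi\nu_x\omega)^2}{\det(L+z\hat\nu)\,\det(L-2L_\partial+z\hat\nu J)}\right]^{h_l/2}.
$$

The product over $S$ cancels the powers of $\omega$ in the prefactor of Eq. (10). Finally, the integral of $\rho^+\rho^-$ over $P_o^\pm$ gives $\nu_S^2$. This proves Eq. (25).

For $S=V$ there is no wall, and $J=-1$. Let $\varepsilon_q$ be the non-zero eigenvalues of the diffusion operator $(2\pi\hat\nu)^{-1}L$. Kirchhoff's theorem gives $T_V=\det\hat\nu\,\prod_q2\pi\varepsilon_q$, and therefore

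$$
\mathcal D_V=\frac{1}{(2\pi\omega)^2}\prod_q\Big(1+\frac{\omega^2}{\varepsilon_q^2}\Big)^{-1}.
$$

Equation (25) then reproduces all four oscillating terms of Ref. [5], including their coefficients. For any other cluster it involves a new operator, $L-2L_\partial+z\hat\nu J$. In this operator the frequency is reversed inside the cluster and the conductances are reversed on its boundary.

## IV. DISCUSSION OF THE RESULTS

The harmonics of Refs. [4,5] are the only ones whose saddle points have no wall action. The others are exponentially small at large conductance, but they decay more slowly with frequency. The first uniform harmonic falls off as $\omega^{-4N/\beta}$, and that of a single grain as $\omega^{-4/\beta}$. For $N\ge2$ and any finite conductances, the leading oscillation as $\omega\to\infty$ is therefore

$$
\frac{a_1^2}{2}\sum_x\nu_x^2\,e^{-g_x}\,\frac{\cos2\pi\nu_x\omega}{(2\pi\nu_x\omega)^{4/\beta}},\qquad g_x=\sum_yg_{xy}, \tag{26}
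$$

and not the Andreev–Altshuler term. In the time domain, Eq. (16) shows that the Borel sum of ordinary perturbation theory, $m=0$, is exact up to $\tau=\min_x\nu_x$ and fails beyond it. This is the Heisenberg time of the smallest grain, not that of the sample.

In Refs. [4,5] the correlations depend on the sample only through the spectrum of its diffusion operator. The full correlation function contains more: generically it determines the network. Suppose that the times $\tau_m$ are distinct. The frequencies in Eq. (26) give the $\nu_x$, and the amplitudes give the $g_x$. By Eq. (14), the harmonic $\nu_x+\nu_y$ then gives $Z(g_{xy})\,e^{g_{xy}}$, where $Z$ is the one-bond function for $l=1$. In all three ensembles this product increases strictly from zero, so it determines $g_{xy}$.

The range of validity is that of Eq. (2): finitely many ergodic grains, each with many levels, joined by tunnel contacts. Within this model, Eqs. (14)–(16) hold at all conductances. Equation (25) is established order by order in $1/\omega$. We have not studied the continuum limit, and we make no claim that a homogeneous sample has additional harmonics. Contacts with a few highly transparent channels, and the limit $N\to\infty$, are natural next problems.

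## APPENDIX: EXACTNESS OF THE SUM OVER SADDLE POINTS

### 1. Grassmann and angular integrals

Write $Q_x=U_xe^{\eta_x}\Lambda e^{-\eta_x}U_x^{-1}$. Here $U_x$ is an ordinary block-diagonal matrix in F–B space, and $\eta_x$ is a Grassmann matrix anticommuting with $\Lambda$. This parametrization is regular everywhere, so it produces no boundary terms. The measure is the invariant measure of the body, times $d\eta_x$, times a polynomial in $\eta_x$.

Expanding the nilpotent part of the exponent and integrating over the $\eta_x$ gives a finite sum of ordinary integrals:

$$
C=\sum_jz^j\int_{\rm body}w_j\,e^{-z\Phi_0},\qquad w_j=p_j\,e^{-A_0}. \tag{A1}
$$

The subscript 0 denotes the value on the body. Each $p_j$ is a polynomial in the entries of $U_x^{\pm1}$, unchanged by right multiplication with ordinary elements of $G_\Lambda$. Thus $w_j$ is holomorphic on the product of the complexified spheres and hyperboloids.

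Write a point of $\mathbb S^d$ as $(f,\sqrt{1-f^2}\,\mathbf e)$ and average over $\mathbf e$. The result is even in the square root, and hence entire in $f$. The remaining measure $(1-f^2)^{d/2-1}df$ is polynomial for $d=2,4$. The same holds for the hyperboloids. We are left with an entire function of all the axial coordinates.

For $\beta=1$ we next integrate at fixed $b=b_1b_2$, and for $\beta=4$ at fixed $f=f_1f_2$. On monomials these operations give

$$
b_1^pb_2^q\to\frac{b^p-b^q}{p-q},\qquad f_1^pf_2^q\to2\,\frac{f^q-f^p}{p-q}. \tag{A2}
$$

For $p=q$ the results are $b^p\ln b$ and $-2f^p\ln|f|$. In the second case $p-q$ is even, because of the $\mathbb Z_2$ identification. These operations take an entire function to an entire function plus another one multiplied by the logarithm.

Put $t=u+v$, where $(u,v)=\frac12(b-1,\,1-f)$ for $\beta=1,2$ and $(u,v)=(b-1,\,1-f)$ for $\beta=4$. The density of $w_j$ in the variables $(u_x,v_x)$ is then a finite sum of entire functions multiplied by logarithms, at most one per grain. The logarithms are $\ln(1+2u_x)$ for $\beta=1$ and $\ln|1-v_x|$ for $\beta=4$. There are none for $\beta=2$.

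### 2. Decomposition of the form factor

The variable $u$ ranges over $[0,\infty)$. The variable $v$ ranges over $[0,1]$ for $\beta=1,2$ and over $[0,2]$ for $\beta=4$. For entire functions $F$ and $F'$ we use the identities

$$
1_{[0,1]}\,F=\theta(v)F-\theta(v-1)F, \tag{A3}
$$

$$
\begin{aligned}
1_{[0,2]}\,\big(F+F'\ln|1-v|\big)={}&\theta(v)\big[F+F'\ln(1-v-i0)\big]+i\pi\,\theta(v-1)F'\\
&-\theta(v-2)\big[F+F'\ln(v-1)\big].
\end{aligned} \tag{A4}
$$

The second follows from $\ln(1-v-i0)=\ln|1-v|-i\pi\theta(v-1)$.

Apply these identities to every grain. In the term containing $\prod_x\theta(v_x-m_x)$, put $v_x=m_x+v_x'$, and call the resulting integrand $F_{mj}(u,v')$. The density of $w_j$ with respect to $\tau=\Phi_0$ becomes

$$
\sum_m\theta(\tau-\tau_m)\,\varphi_{mj}(\tau-\tau_m+i0),\qquad \varphi_{mj}(s)=s^{2N-1}\int_\Sigma F_{mj}(su,sv'). \tag{A5}
$$

Here $\Sigma$ is the simplex $u_x,v_x'\ge0$ with measure $\delta\big(1-\sum_x\nu_x(u_x+v_x')\big)\,du\,dv'$.

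The simplex is compact. The only possible singularities of the integrand come from $\ln(1+2su_x)$ for $\beta=1$, and from $\ln(1-sv_x')$ and $\ln(1+sv_x')$ for $\beta=4$. Hence $\varphi_{mj}$ is analytic near $s=0$ and in the domains stated in Sec. II F. Its boundary values exist because the logarithms are integrable.

By Eqs. (1) and (A1), $\delta(\tau)+4K(\tau)$ is the sum over $j$ of the $j$-th derivatives of (A5). This has the form (16), with $4k_m=\sum_j\varphi_{mj}^{(j)}$, up to possible δ-functions and their derivatives at $\tau=\tau_m$.

It remains to identify the Taylor coefficients of $k_m$. Insert smooth cutoffs equal to 1 near $u_x=0$, $v_x=m_x$, with $|v_x-m_x|<1$ on their support. The only stationary points in this region are those of $\mathcal M_m$. The expansion of the cut-off integral for $\omega\to+\infty$ is therefore the series (10).

We now compute the same expansion from Eqs. (A3) and (A4). A term with $\theta(v_x-m_x')$ and $m_x'>m_x$ vanishes on the support. For $m_x'<m_x$, the term is either smooth in $v_x$ or a smooth function times $\ln(1-v_x-i0)$. This logarithm is analytic in the upper half plane. In both cases the integral against $e^{2\pi i\omega\nu_xv_x}$ decays faster than any power as $\omega\to+\infty$.

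Only $F_{mj}$ remains, and its expansion comes from the corner $u=v'=0$. A monomial $u_x^pv_x'^q$ gives $p!\,q!/(z\nu_x)^{p+q+2}$. The product of these factors over the grains is also the Laplace transform of the corresponding term of $\varphi_{mj}$ in Eq. (A5).

Thus $C_m$ is the term-by-term Laplace transform of the $m$-th part of $\delta(\tau)+4K(\tau)$. For $m\neq0$ the series (10) contains only negative powers of $z$, so no δ-functions occur. For $m=0$ the only one is $\delta(\tau)$. This proves Eq. (16).

Finally, $\Phi_0$ is a proper analytic function on the body, with critical values $\tau_m$. The density of $w_j$ is therefore analytic at all other values of $\tau$, and so is $K$.

### 3. Large frequencies

On a compact part of the body, Eq. (15) is the ordinary method of stationary phase. We must show that the region of large $\Phi_0$ contributes less than any power of $1/\omega$. In that region, with the invariant metric,

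$$
|\nabla\Phi_0|\ge c\,\Phi_0,\qquad|\nabla^k\Phi_0|\le c_k\Phi_0,\qquad|\nabla^kw_j|\le c_k\Phi_0^{\,p}, \tag{A6}
$$

where $c>0$ and $p$ does not depend on $k$.

The first bound follows from $|\nabla b|^2\ge b^2-1$, which holds both on one hyperboloid and for $b=b_1b_2$. For the other two, note that derivatives act by right multiplication of $U_x$ with fixed generators. They do not raise the degree of a polynomial in the entries of $U_x^{\pm1}$. The squares of these entries are bounded by a constant times $1+t$, evaluated on the body.

Likewise, $d(Q_x,Q_y)$ on the body is $t$ evaluated at $U_x^{-1}U_y$. Its derivatives are therefore bounded by a constant times $1+d$. Any power of $1+d$ is absorbed by the factor $e^{-g_{xy}d}$. This establishes Eq. (A6).

For $\mathrm{Re}\,z>0$, integrate by parts along the vector field $\nabla\Phi_0/|\nabla\Phi_0|^2$. By Eq. (A6), each step gains a factor $1/(|z|\Phi_0)$. The volume of the set $\Phi_0\le s$ grows only as a power of $s$. After sufficiently many steps the integral therefore converges absolutely, uniformly up to $\mathrm{Re}\,z=0$. It is $O(|z|^{-k})$ for every $k$, which proves Eq. (15).

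## REFERENCES

[1] K. B. Efetov, Adv. Phys. **32**, 53 (1983); *Supersymmetry in Disorder and Chaos* (Cambridge University Press, 1997).

[2] B. L. Altshuler and B. I. Shklovskii, Sov. Phys. JETP **64**, 127 (1986).

[3] V. E. Kravtsov and A. D. Mirlin, JETP Lett. **60**, 656 (1994).

[4] A. V. Andreev and B. L. Altshuler, Phys. Rev. Lett. **75**, 902 (1995).

[5] A. Kamenev and M. Mézard, Phys. Rev. B **60**, 3944 (1999); cond-mat/9903001.

[6] I. V. Yurkevich and I. V. Lerner, Phys. Rev. B **60**, 3955 (1999); M. R. Zirnbauer, cond-mat/9903338.

[7] E. Kanzieper, Phys. Rev. Lett. **89**, 250201 (2002); K. Splittorff and J. J. M. Verbaarschot, Phys. Rev. Lett. **90**, 041601 (2003).

[8] D. M. Gangardt and A. Kamenev, Nucl. Phys. B **610**, 578 (2001); T. Assiotis, arXiv:2610.13484.

[9] S. Heusler, S. Müller, A. Altland, P. Braun and F. Haake, Phys. Rev. Lett. **98**, 044103 (2007); S. Müller *et al.*, New J. Phys. **11**, 103025 (2009).

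[10] T. Guhr and H. A. Weidenmüller, Ann. Phys. (N.Y.) **199**, 412 (1990).

[11] A. Pandey, Chaos Solitons Fractals **5**, 1275 (1995); T. Guhr, Ann. Phys. (N.Y.) **250**, 145 (1996).

[12] Yu. V. Nazarov, Phys. Rev. Lett. **82**, 1245 (1999); A. Kamenev, Phys. Rev. Lett. **85**, 4160 (2000).

[13] I. S. Beloborodov, A. V. Lopatin, V. M. Vinokur and K. B. Efetov, Rev. Mod. Phys. **79**, 469 (2007).

[14] M. Shcherbina and T. Shcherbina, J. Stat. Phys. **172**, 627 (2018); arXiv:1802.03813.

[15] N. Read and H. Saleur, Nucl. Phys. B **613**, 409 (2001); C. Candu, V. Mitev, T. Quella, H. Saleur and V. Schomerus, arXiv:0908.0878.

[16] F. Wegner, Nucl. Phys. B **180**, 77 (1981).

[17] H. De Bie and F. Sommen, J. Phys. A **40**, 7193 (2007).
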